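\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{The integrability condition for deformations of the module of
symbols: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lie algebra of vector fields on $\bbR^n$, $n\geq2$, acts on symmetric
contravariant tensor fields. According to the main theorem of a preprint by
Agrebaoui, Ammar and Ovsienko, an infinitesimal deformation of this module
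is integrable exactly when its parameters satisfy one series of quadratic
and two series of cubic relations. We show that these relations are
necessary but not sufficient, and we give a short proof of the correct
criterion, which consists of three quadratic series. When it holds, the
deformation is given to all orders by an explicit formula.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The symbols of differential operators on $\bbR^n$ form a graded module
$\cS$ over the Lie algebra $\Vect(\bbR^n)$, and the modules of differential
operators on tensor densities are deformations of it (see \cite{DO,LO}).
For $n\geq2$, the cohomology classifying the infinitesimal deformations of
$\cS$ was computed in \cite{LO}. The problem of deciding which of them
extend to formal deformations was taken up in \cite{AAO}. Its analogue for
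differential forms was solved in \cite{ABBO}.

The main result of \cite{AAO}, Theorem~4.1 there, asserts that certain
quadratic and cubic relations are necessary and sufficient.
\emph{The sufficiency assertion is false}, so that theorem cannot be proved
as it is stated. We prove the corrected criterion in the same generality,
for all $n\geq2$ and with all the parameters (Theorem~\ref{main}). The true
half of the original statement, and a counterexample to the other half,
follow at once (Corollary~\ref{old}).

The proof is elementary. For necessity, we evaluate the second-order
deformation equation at the origin on a few monomials. This replaces the
table of cup products and the third-order computations of \cite{AAO}. For
sufficiency, we write the deformation down. The point is that a suitable
action, built from a star product with two parameters $p,q$, is symmetric
in $p$ and $q$, and that $p+q$ and $pq$ are, up to constants, two of the
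parameters of deformation. No higher obstruction has to be examined. The
only outside result used in the proof is the first fundamental theorem of
invariant theory.

Several ideas come from earlier work. The plan of constructing a
three-parameter deformation from differential operators, and then letting
its parameters depend on the degree, is that of \cite[Sections 3 and 5]{AAO}.
Our three series even appear in \cite[Proposition 5.4]{AAO}, without three
relations of low degree, where they are presented as sufficient but not
necessary. The reduction to $\GL(n)$-invariant cochains is used in
\cite{LO,AAO}, the use of the Euler field is standard in Gelfand--Fuchs
cohomology \cite{F}, and our star products are those of the classical
ordering rules \cite{AW}.

All our comments concern the preprint \cite{AAO}. We have not been able to
consult its journal version \cite{AALO}, written with Lecomte, and we make
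no claim about the statement or the proof given there.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general framework}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first fix the terminology (cf.\ \cite{NR,FF,AAO}). All spaces are
complexified, and summation over repeated tensor indices is understood.

\subsection{Deformations over a commutative algebra}

Let $(V,L)$ be a module over a Lie algebra $\fg$, and let
$A=\bigoplus_{m\geq0}A_m$ be a commutative graded algebra with $A_0=\bbC$.
The parameters of deformation are elements of $A_1$. The main example is
the polynomial algebra in the parameters, divided by a homogeneous ideal
of relations.

A \emph{formal deformation} over $A$ is a series
$$
\rho(X)=L_X+\varphi_1(X)+\varphi_2(X)+\cdots,
$$
where the linear maps $\varphi_m(X):V\to V\otimes A_m$ depend linearly on
$X\in\fg$, such that, after $A$-linear extension,
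\begin{equation}\label{hom}
\rho([X,Y])=[\rho(X),\rho(Y)].
\end{equation}
An infinitesimal deformation $\varphi_1$ is \emph{integrable} over $A$ if
it is the first-order term of such a series.

\subsection{The Maurer--Cartan equation in order two}

In degree one, (\ref{hom}) says that $\varphi_1$ is a cocycle. In degree
two it says
\begin{equation}\label{MC}
\varphi_2([X,Y])-[L_X,\varphi_2(Y)]+[L_Y,\varphi_2(X)]
=[\varphi_1(X),\varphi_1(Y)].
\end{equation}
All our obstructions will come from this equation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations of graded modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider parameters $t_0^k$ $(k\geq0)$ and $t_1^k,t_2^k$ $(k\geq2)$ in
$A_1$, where $k$ is an index. Assume in this section that
\begin{align}
(t_0^k-t_0^{k-1})\,t_1^k&=0, && k\geq2,\label{R01}\\
(t_0^k-t_0^{k-2})\,t_2^k&=0, && k\geq2,\label{R02}\\
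t_1^k\,t_2^{k-1}-t_1^{k-2}\,t_2^k&=0, && k\geq4.\label{R12}
\end{align}
We adapt the substitution of \cite[Proposition 3.1]{AAO}, taking into
account that there is no parameter $t_1^1$.

Regard $t_i^k$ as the label of a \emph{step} $k\to k-i$ of length
$i\in\{0,1,2\}$ in the non-negative integers. The step $1\to0$ is
forbidden. A \emph{path} is a finite sequence of consecutive steps. If
their lengths are $i_1,\dots,i_m$, the \emph{type} of the path is the
monomial $\omega=\tau_{i_1}\cdots\tau_{i_m}$ in three commuting variables
$\tau_0,\tau_1,\tau_2$. We call $|\omega|=i_1+\dots+i_m$ the \emph{weight}
of $\omega$.

\begin{lem}
The product of the labels along a path depends only on its starting point
$k$ and its type $\omega$.
\end{lem}

\begin{proof}
If a step is followed by a shorter one, exchange the two lengths. By
(\ref{R01})--(\ref{R12}), this gives a path with the same product. Note
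that steps of lengths $2,1$, in this order, must start at a point $\geq4$,
so that (\ref{R12}) does apply. After finitely many exchanges the lengths
are non-decreasing, and such a path is determined by $k$ and $\omega$.
\end{proof}

Denote this product by $[\omega]_k$. Put $[\omega]_k=0$ if no path of type
$\omega$ starts at~$k$.

\begin{pro}\label{subst}
Let $V=\bigoplus_{k\geq0}V_k$ be a direct sum of $\fg$-modules, and let
$\rho_\tau=\sum_\omega\omega\,\psi_\omega$ be a formal deformation of $V$
over $\bbC[\tau_0,\tau_1,\tau_2]$. Suppose that $\psi_\omega(X)$ maps $V_k$
to $V_{k-|\omega|}$, and vanishes on $V_k$ if no path of type $\omega$
starts at $k$. Then
\begin{equation}\label{rhot}
\rho_t(X)\big|_{V_k}=\sum_\omega[\omega]_k\,\psi_\omega(X)\big|_{V_k}
\end{equation}
is a formal deformation over $A$.
\end{pro}

\begin{proof}
If $\psi_\nu(X)\psi_\omega(Y)$ is non-zero on $V_k$, then a path of type
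$\omega$ starts at $k$ and a path of type $\nu$ starts at $k-|\omega|$.
Joining them gives $[\nu]_{k-|\omega|}[\omega]_k=[\nu\omega]_k$. Hence, on
$V_k$, the identity (\ref{hom}) for $\rho_t$ is obtained from the identity
for $\rho_\tau$ by applying the linear map $\omega\mapsto[\omega]_k$ to the
coefficients.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The space of symbols}

Let $\cS_k$ be the space of smooth functions of $(x,\xi)\in T^*\bbR^n$
that are homogeneous polynomials of degree $k$ in $\xi$, and let
$\cS=\bigoplus_{k\geq0}\cS_k$. A vector field is identified with
$X=X^i\xi_i\in\cS_1$. For $F\in\cS$ and $r\geq0$, define operators on $\cS$
by
$$
B_r(F)=\frac{\partial^rF}{\partial x^{i_1}\cdots\partial x^{i_r}}\,
\frac{\partial^r}{\partial\xi_{i_1}\cdots\partial\xi_{i_r}},
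\qquad
C_r(F)=B_r\Big(\frac{\partial F}{\partial\xi_i}\Big)
\frac{\partial}{\partial x^i},
$$
and put $D=\partial_{x^i}\partial_{\xi_i}$. The Poisson bracket is
$\{F,\cdot\}=C_0(F)-B_1(F)$, and $\Vect(\bbR^n)$ acts on $\cS$ by
$L_X=\{X,\cdot\}$.

\subsection{The infinitesimal deformations}

The cocycles considered in \cite{AAO} are, in this notation,
$$
c_0(X)=\Div X,\qquad c_1(X)=B_2(X),\qquad c_2(X)=B_3(X)-3\,C_2(X).
$$
The operator $c_i(X)$ maps $\cS_k$ to $\cS_{k-i}$. We denote this
restriction by $c_i^k(X)$ and consider the infinitesimal deformation
\begin{equation}\label{inf}
\varphi_1=\sum_{k\geq0}t_0^k\,c_0^k
+\sum_{k\geq2}\big(t_1^k\,c_1^k+t_2^k\,c_2^k\big),
\qquad t_i^k\in A_1.
\end{equation}
By \cite{LO}, for $n\geq2$ this is, up to equivalence, the general
infinitesimal deformation by differential operators. This fact motivates
the problem but is not needed below.

\subsection{The integrability condition}

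\begin{thm}\label{main}
Let $n\geq2$. The infinitesimal deformation (\ref{inf}) is integrable over
$A$ if and only if the relations (\ref{R01}), (\ref{R02}) and (\ref{R12})
hold in $A$.
\end{thm}

In \cite{AAO} the terms $\varphi_m$ are required to be differential
operators. The theorem holds with or without this requirement: we prove
necessity for arbitrary linear maps, and the deformation we construct is
differential.

\begin{cor}\label{old}
The relations of \cite[Theorem 4.1]{AAO}, namely (\ref{R12}) together with
\begin{align*}
(t_0^k-t_0^{k-1})\,t_1^k\,t_2^{k-1}&=0, && k\geq3,\\
(t_0^k-t_0^{k-2})\,t_2^k\,t_2^{k-2}&=0, && k\geq4,
\end{align*}
are necessary for integrability of (\ref{inf}). For every $n\geq2$ they
fail to be sufficient.
\end{cor}

\begin{proof}
The cubic relations are multiples of (\ref{R01}) and (\ref{R02}). Now take
$A=\bbC[s]$, fix $k\geq2$, put $t_0^k=t_1^k=s$, and let all other
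parameters be zero. The relations of \cite{AAO} hold, since every
$t_2^\ell$ vanishes. But $(t_0^k-t_0^{k-1})\,t_1^k=s^2\neq0$.
\end{proof}

\begin{rmk}
The error in \cite[Proposition 4.2 and Section 6]{AAO} lies in the use made
of the vanishing of the cup product of $c_0$ and $c_1$. The operators
$c_0(X)$ and $c_1(Y)$ commute, but their restrictions do not:
$$
[c_0^{k-1}(X),c_1^k(Y)]=-[c_0^k(X),c_1^k(Y)]=(\Div X)\,c_1^k(Y).
$$
In (\ref{MC}) these two commutators carry different parameters, so they do
not cancel.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Star products and differential operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we integrate $\tau_0c_0+\tau_1c_1+\tau_2c_2$, with three
free parameters.

\subsection{A product with two parameters}

For $p,q\in\bbC$, put
$$
\Pi=p\,\partial_{\xi_i}\otimes\partial_{x^i}
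+q\,\partial_{x^i}\otimes\partial_{\xi_i},
\qquad
F\star G=\mathrm{m}\big(e^{\Pi}(F\otimes G)\big),
$$
where $\mathrm{m}$ is pointwise multiplication. The series terminates for
$F,G\in\cS$. The product is associative: by the Leibniz rule, both
bracketings of a triple product are given by
$\mathrm{m}\circ\exp(\Pi_{12}+\Pi_{13}+\Pi_{23})$.

If $F\in\cS_0\oplus\cS_1$, then
\begin{equation}\label{star}
\begin{aligned}
F\star P&=\sum_{r\geq0}\frac{q^r}{r!}\big(B_r(F)+p\,C_r(F)\big)P,\\
P\star F&=\sum_{r\geq0}\frac{p^r}{r!}\big(B_r(F)+q\,C_r(F)\big)P.
\end{aligned}
\end{equation}
If $P$ also belongs to $\cS_0\oplus\cS_1$, only $r=0,1$ contribute, and
$F\star P-P\star F=(p-q)\{F,P\}$. Moreover,
$\Div[X,Y]=X(\Div Y)-Y(\Div X)$. Therefore, for $p\neq q$ and any
$\lambda\in\bbC$, the map
$$
X\longmapsto\frac{X+\lambda\Div X}{p-q}
$$
takes the bracket of vector fields to the $\star$-commutator. Left and
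right multiplications commute, so for every $\tau_0\in\bbC$ the formula
\begin{equation}\label{act}
P\longmapsto
\frac{(X+p\,\tau_0\Div X)\star P-P\star(X+q\,\tau_0\Div X)}{p-q}
\end{equation}
defines an action of $\Vect(\bbR^n)$ on $\cS$.

\begin{rmk}
For $p-q=1$, this is the module $\cD_{\lambda,\mu}$ of differential
operators from $\lambda$-densities to $\mu$-densities, written in a
particular ordering, with $\lambda=q(\tau_0-1)$ and $\mu=\lambda+\tau_0$.
The symmetry of (\ref{act}) in $p$ and $q$ reflects the well-known passage
to the adjoint operator (cf.\ \cite{DO}). We do not use this
interpretation.
\end{rmk}

\subsection{The three-parameter deformation}

Define polynomials $h_r$, homogeneous of weight $r$, by
$$
h_0=1,\qquad h_1=-2\tau_1,\qquad h_r=-2\tau_1h_{r-1}-6\tau_2h_{r-2}.
$$

\begin{pro}\label{three}
The formula
\begin{equation}\label{rhotau}
\begin{aligned}
\rho_\tau(X)={}&L_X+\tau_0\Div X
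-\sum_{r\geq1}\frac{h_r}{(r+1)!}\,B_{r+1}(X)\\
&-6\tau_2\sum_{r\geq2}\frac{h_{r-2}}{r!}\,
\big(C_r(X)+\tau_0B_r(\Div X)\big)
\end{aligned}
\end{equation}
defines a formal deformation of $\cS$ over $\bbC[\tau_0,\tau_1,\tau_2]$
with first-order term $\tau_0c_0+\tau_1c_1+\tau_2c_2$.
\end{pro}

\begin{proof}
The sums are finite on each $\cS_k$, so (\ref{hom}) is a polynomial
identity in $\tau$. It is enough to prove it for complex values with
$\tau_1^2\neq6\tau_2$. For such values choose $p\neq q$ with
$$
p+q=-2\tau_1,\qquad pq=6\tau_2.
$$
Then $h_r=(p^{r+1}-q^{r+1})/(p-q)$. By (\ref{star}), the operator
(\ref{act}) equals
$$
\sum_{r\geq0}\frac1{r!}\left(
\frac{q^r-p^r}{p-q}\,B_r(X)
+\frac{pq^r-qp^r}{p-q}\,\big(C_r(X)+\tau_0B_r(\Div X)\big)\right),
$$
which is (\ref{rhotau}). This proves (\ref{hom}).

The linear parts of $h_1$ and $h_2$ are $-2\tau_1$ and $-6\tau_2$, and
$h_r$ has no term of degree $\leq1$ for $r\geq3$. The linear part of
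(\ref{rhotau}) is therefore
$\tau_0\Div X+\tau_1B_2(X)+\tau_2\big(B_3(X)-3C_2(X)\big)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first derive the relations from (\ref{MC}), and then construct the
deformation.

Below, the \emph{degree} of a polynomial symbol or vector field means its
degree of homogeneity in $x^1,\dots,x^n$. For $Q\in\cS$, let $\pi_\ell Q$
be the value at the origin of $\bbR^n$ of its component in $\cS_\ell$; this
is a polynomial in $\xi_1,\dots,\xi_n$. Note that
\begin{equation}\label{origin}
\pi_\ell\circ L_Y=0\qquad\text{if $Y$ has degree at least $2$.}
\end{equation}
In explicit examples, $x,y$ stand for the first two coordinates and
$\xi,\eta$ for $\xi_1,\xi_2$, and superscripts on these letters are
exponents.

\subsection{The first two series are necessary}

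Fix $k\geq2$ and $i\in\{1,2\}$. Let $E$ be the Euler vector field. On
$\cS_\ell$ one has $\varphi_1(E)=n\,t_0^\ell$, and
$\pi_\ell L_E=-\ell\,\pi_\ell$.

Take a vector field $Y$ of degree $e\geq2$ and $P\in\cS_k$ of degree $d$,
with $e+d=i+1$. Then $[E,Y]=(e-1)Y$ and $L_EP=(d-k)P$. Apply (\ref{MC}),
with $X=E$, to $P$, and take $\pi_{k-i}$. The term
$\pi_{k-i}\varphi_2(Y)P$ has coefficient $(e-1)+(k-i)+(d-k)=0$. In view of
(\ref{origin}), what remains is
\begin{equation}\label{euler}
\pi_{k-i}\,\varphi_2(E)(L_YP)
=n\,(t_0^k-t_0^{k-i})\,t_i^k\;\pi_{k-i}\,c_i(Y)P.
\end{equation}
The left side depends only on $L_YP$. For each $i$, the following table
gives two pairs $(Y,P)$ with the same $L_YP$ and different $c_i(Y)P$. Here
$N=k(k-1)$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
i&Y&P&L_YP&c_i(Y)P\\ \hline
1&x^2\xi&k\,\xi^{k-1}\eta&-2N\,x\xi^{k-1}\eta&2N(k-2)\,\xi^{k-2}\eta\\
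1&x^2\eta&(k-1)\,\xi^k&-2N\,x\xi^{k-1}\eta&2N(k-1)\,\xi^{k-2}\eta\\ \hline
2&x^2\xi&3k\,x\xi^k&-3k(2k-1)\,x^2\xi^k&-18Nk\,\xi^{k-2}\\
2&x^3\xi&(2k-1)\,\xi^k&-3k(2k-1)\,x^2\xi^k&6N(k-2)(2k-1)\,\xi^{k-2}
\end{array}
$$
Subtracting the two instances of (\ref{euler}) gives
$(t_0^k-t_0^{k-i})\,t_i^k=0$. This proves (\ref{R01}) and (\ref{R02}).
The counterexample in Corollary~\ref{old} relies only on (\ref{euler}) and
the first two rows.

\subsection{The third series is necessary}

Fix $k\geq4$, and put $u=t_1^{k-2}t_2^k$ and $v=t_1^kt_2^{k-1}$. We must
show that $u=v$. After applying an arbitrary linear form on $A_2$ to
(\ref{MC}), we may treat $u$ and $v$ as numbers and $\varphi_2(X)$ as an
operator on $\cS$.

For $X$ of degree $e\geq2$ and $P\in\cS_k$ of degree $d=4-e$, put
$b(X,P)=\pi_{k-3}\varphi_2(X)P$. By (\ref{MC}) and (\ref{origin}),
\begin{equation}\label{beq}
\begin{aligned}
&b([X,Y],P)+b(Y,L_XP)-b(X,L_YP)\\
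&\qquad=\pi_{k-3}\big(u\,c_1(X)c_2(Y)+v\,c_2(X)c_1(Y)
-(X\leftrightarrow Y)\big)P
\end{aligned}
\end{equation}
whenever $X,Y$ have degrees $\geq2$ and the degrees of $X,Y,P$ add up
to~$5$. The solutions $b$ of (\ref{beq}) form a finite-dimensional affine
space stable under $\GL(n,\bbC)$. Averaging over the unitary group, we may
assume that $b$ is $\GL(n,\bbC)$-equivariant.

The first fundamental theorem of invariant theory \cite{W} states that
every $\GL(n,\bbC)$-invariant linear form on a space of mixed tensors is a
linear combination of complete contractions. In our case the upper index
of $X$ is contracted with a $\xi$ of the result, with a lower index of $X$,
or with a lower index of $P$. This choice determines the contraction,
because the $k$ upper indices of $P$ are symmetric. Hence there are
constants $\alpha_e,\beta_e,\gamma_e$ such that
\begin{equation}\label{ansatz}
b(X,P)=\big(\alpha_eB_e(X)D^d+\beta_eB_{e-1}(\Div X)D^d
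+\gamma_eC_e(X)D^{d-1}\big)P,
\end{equation}
the last term being absent if $d=0$.

Let $a+j=k$ with $a\geq2$, $j\geq1$, and put
$M=a(a-1)\,\xi^{a-2}\eta^{j-1}\neq0$. Formula (\ref{ansatz}) gives
\begin{equation}\label{values}
\begin{aligned}
b(y^2\eta,\;x^2\xi^a\eta^j)&=4j\big((j-1)\alpha_2+\beta_2\big)M,\\
b(x^2\xi,\;xy\,\xi^a\eta^j)&=2j\big(2(a-2)\alpha_2+2\beta_2+\gamma_2\big)M,\\
b(x^3\xi,\;y\,\xi^a\eta^j)&=6j\,\beta_3\,M\qquad\text{if }a=2.
\end{aligned}
\end{equation}
We now make three substitutions in (\ref{beq}).

\medskip

a) Take $X=y^2\eta$, $Y=x^2\eta$, $P=x\xi^k$. Then
$$
[X,Y]=-2x^2y\,\eta,\qquad L_XP=0,\qquad L_YP=-2k\,x^2\xi^{k-1}\eta.
$$
The right side of (\ref{beq}) vanishes, because
$c_2(X)=-6\,\partial_\eta^2\partial_y$ and
$c_2(Y)=-6\,\partial_\xi^2\partial_y$ are applied to symbols independent of
$y$. The $\gamma$-terms on the left vanish for the same reason, and the
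$\alpha$-terms are multiples of $\eta$. Setting $\eta=0$ leaves
$(-4\beta_3+8\beta_2)\,\partial_\xi^3\xi^k=0$. Thus $\beta_3=2\beta_2$.

\medskip

In the other two substitutions, $X$ involves only $x,\xi$ and $Y$ only
$y,\eta$. So $[X,Y]=0$, the operators attached to $X$ commute with those
attached to $Y$, and the right side of (\ref{beq}) is
$$
(v-u)\,\pi_{k-3}\big(c_1(Y)c_2(X)-c_1(X)c_2(Y)\big)P.
$$

b) Take $X=x^3\xi$, $Y=y^2\eta$, $P=\xi^2\eta^j$, with $j=k-2$. Then
$L_XP=-6x^2P$, $L_YP=-2jyP$ and $c_2(X)P=c_2(Y)P=0$. By (\ref{values}),
$$
-24j\big((j-1)\alpha_2+\beta_2\big)+12j^2\beta_3=0.
$$
Since $\beta_3=2\beta_2$ and $j\geq2$, this gives $\alpha_2=\beta_2$.

\medskip

c) Take $X=x^2\xi$, $Y=y^2\eta$, $P=x\xi^a\eta^j$. Then $L_XP=(1-2a)xP$
and $L_YP=-2jyP$, while $c_2(Y)P=0$ and $c_1(Y)c_2(X)P=-12j(j-1)M$. Using
(\ref{values}) and $\alpha_2=\beta_2$, we obtain
$$
4j^2(\gamma_2-\beta_2)=12j(j-1)(u-v).
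$$
As $k\geq4$, both $j=1$ and $j=2$ are allowed. The first value gives
$\gamma_2=\beta_2$, and the second then gives $u=v$. This proves
(\ref{R12}).

\subsection{The three series are sufficient}

Assume (\ref{R01})--(\ref{R12}), and write the deformation of
Proposition~\ref{three} as $\sum_\omega\omega\,\psi_\omega$. We check the
hypotheses of Proposition~\ref{subst}.

The polynomials $h_r$ and $\tau_2h_{r-2}$ have weight $r$, and the
operators $B_{r+1}(X)$, $C_r(X)$, $B_r(\Div X)$ map $\cS_k$ to
$\cS_{k-r}$. Hence $\psi_\omega(X)$ maps $\cS_k$ to $\cS_{k-|\omega|}$. In
particular it vanishes on $\cS_k$ if $|\omega|>k$.

If $|\omega|<k$ or $|\omega|=0$, any order of the factors of $\omega$ gives
a path starting at $k$. If $|\omega|=k$ and $\tau_2$ divides $\omega$, we
get a path by putting a step of length $2$ last. In the remaining case,
$|\omega|=k>0$ and $\tau_2$ does not divide $\omega$. Then (\ref{rhotau})
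shows that $\psi_\omega(X)$ is a multiple of $B_{k+1}(X)$, which vanishes
on $\cS_k$.

Proposition~\ref{subst} therefore applies. Formula (\ref{rhot}) defines a
formal deformation of $\cS$ by differential operators, polynomial in the
parameters on each $\cS_k$. Its first-order term is (\ref{inf}), since
$[\tau_i]_k=t_i^k$ whenever this parameter is defined and $[\tau_i]_k=0$
otherwise. Theorem~\ref{main} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
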